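\documentclass[12pt]{extarticle}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{{\rm I}}
\newcommand{\ev}{{\rm ev}}

\title{\bf Universality of Eigenvector Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every complex projective variety is isomorphic to the eigenvector variety of a
linear space of symmetric matrices whose general element has simple spectrum.
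This answers, up to isomorphism, a question of Di Rocco, Sturmfels and
Sverrisd\'ottir. We also prove that every irreducible variety is birational to a
symmetroid, and hence to a hypersurface with an Ulrich sheaf of rank one.
\end{abstract}

\section{Introduction}

Fix a $d$-dimensional linear space $\cH$ of complex $n\times n$ matrices that contains
an invertible matrix. The eigenvectors of the general matrices in $\cH$ sweep out a subset
of $\PP^{n-1}$. Its Zariski closure is the \emph{eigenvector variety} $\cE(\cH)$,
introduced by Di Rocco, Sturmfels and Sverrisd\'ottir \cite{DSS}. Generic spaces give
determinantal varieties, Lie algebras give unions of orbits, and one-body
Hamiltonians give Grassmannians. The article \cite{DSS} ends by asking which projective
varieties occur. Two examples illustrate the question. We write
$\chi_\cH(t,\lambda)=\det(\lambda\I_n-H(t))$, where $H(t)$ is a linear parametrization of $\cH$.

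\begin{example}[$n=4,d=2$]\label{ex:curve}
By a theorem of Dixon \cite{Dix}, a smooth plane quartic is defined, in suitable coordinates, by
$\det(\lambda \I_4-t_0H_0-t_1H_1)$ with $H_0$ and $H_1$ symmetric. The kernel of this
matrix embeds the curve in $\PP^3$ as a sextic. Hence the quartic is isomorphic to an
eigenvector variety. The new embedding is needed. We shall see in
Proposition~\ref{prop:genus} that an irreducible eigenvector curve in a plane has genus at most one.
\end{example}

\begin{example}[$n=4,d=3$]\label{ex:surface}
For generic $\cH$, both $\cE(\cH)$ and $\{\chi_\cH=0\}$ are determinantal quartic surfaces in
$\PP^3$. Such surfaces fill only a divisor in the space of all quartics
\cite[Section 2]{DSS}. So the method of Example~\ref{ex:curve} fails for a general quartic
surface. It fails for general surfaces of higher degree as well \cite{Bea,Dic}.
\end{example}

Example~\ref{ex:surface} suggests that eigenvector varieties of dimension at least two are
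very special. Our main result says that, as abstract varieties, they are arbitrary.
Throughout, a \emph{variety} is a nonempty reduced quasi-projective scheme over $\CC$. It may be singular
or reducible, and its components may have different dimensions.

\begin{theorem}\label{thm:main}
Every projective variety $X$ is isomorphic to $\cE(\cH)$ for a linear space $\cH$ of
complex symmetric matrices. Given an ample line bundle $L$ on $X$, we can also achieve:
\begin{itemize}
\item[\rm (a)] The general matrix in $\cH$ has distinct nonzero eigenvalues, and the irreducible
factors of $\chi_\cH$ are in bijection with the irreducible components of $X$.
\item[\rm (b)] The dimension of $\cH$ equals $\dim X+1$.
\item[\rm (c)] The hyperplane bundle of $\cE(\cH)$ is a power of $L$.
\end{itemize}
\end{theorem}

The dimension in (b) is the smallest one that (a) allows, by \cite[Corollary 3.6]{DSS}. Thus every curve,
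however singular, is the eigenvector variety of a symmetric pencil. Every surface is the
eigenvector variety of a symmetric net.

The first half of the proof gives a birational version of Dixon's theorem in all dimensions.
By a \emph{symmetroid} we mean an irreducible projective hypersurface whose irreducible equation is
the determinant of a symmetric matrix of linear forms.

\begin{theorem}\label{thm:symmetroid}
Every irreducible variety of dimension $e\geq1$ is birational to a symmetroid in $\PP^{e+1}$.
\end{theorem}

Valiant \cite{Val} showed that every polynomial $f$ is the determinant of a matrix with entries
of degree at most one. Helton, McCullough and Vinnikov \cite{HMV} made this matrix
symmetric; see also \cite{GKKP,SW}. These results do not give Theorem~\ref{thm:symmetroid}.
The size of the matrix exceeds the degree of $f$ in general, so the homogenized determinant is divisible
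by a power of the new variable. That factor contributes eigenvectors of its own.
In Section~\ref{sec2} we prove a linearization lemma in which the size equals the degree.
In Section~\ref{sec3} we apply it to an arbitrary variety, and we deduce Theorem~\ref{thm:symmetroid}.

The second half of the proof passes from birational equivalence to isomorphism. For this we must control the
limits of eigenvectors, and these are not determined by $\chi_\cH$. In Section~\ref{sec4} we enlarge our
matrices until most of their rows are free of parameters. In Section~\ref{sec5} we use
these rows to build an orthogonal matrix with polynomial entries. Conjugation by this matrix
keeps our family linear, and it moves the limits of eigenvectors to prescribed positions. This proves
Theorem~\ref{thm:main}. Section~\ref{sec6} gives a sharp bound on the geometric genus. It shows that
the embedding of $X$ cannot be prescribed.

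We know of no earlier proof of Theorem~\ref{thm:symmetroid} for $e\geq 2$, even without symmetry.
For the classical theory of determinantal hypersurfaces we refer to Beauville \cite{Bea}.
Ringel \cite{Rin} proved universality for a different object, also called eigenvector variety.
His points are the vectors $x$ for which $\cH x$ is one-dimensional, so they are simultaneous eigenvectors.
Our linearization combines several known devices: the substitution from Nagata's proof of Noether
normalization, Higman's trick \cite{Hig}, block companion matrices, and the commutator
identity used by Ben-Or and Cleve \cite{BC}. The idea of borrowing rows that are already in use,
instead of adding new ones, is analogous to catalytic computation \cite{BCKLS}.

\section{Symmetric Linearization}
\label{sec2}

In this section we work over the polynomial ring $Q=\CC[s_1,\ldots,s_k,\lambda]$. A matrix over $Q$ is \emph{affine}
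if its entries have degree at most one. It is \emph{unimodular} if its determinant is a nonzero
constant. The determinant of a square matrix generates the zeroth Fitting ideal of its cokernel.
Hence square matrices with isomorphic cokernels have the same determinant, up to a nonzero constant.
We begin with a symmetric form of Higman's trick.

\begin{lemma}\label{lem:higman}
Let $\Psi$ be a symmetric matrix over $Q$. For all large $r$ we can write
\[
\Psi\oplus \I_r\,=\,E^T\Lambda E,\qquad E=E_m\cdots E_2E_1,
\]
where $\Lambda$ is affine and symmetric, and each $E_i$ is affine and unimodular.
\end{lemma}

\begin{proof}
Suppose that $\Psi$ is not affine. Choose a term of maximal degree in some entry $(i,j)$, and
factor it into two terms of smaller degree. This gives column vectors $f$ and $g$, supported in
positions $i$ and $j$, such that subtracting $fg^T+gf^T$ deletes the chosen term from the
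entries $(i,j)$ and $(j,i)$. Consider
\[
\Psi'\,=\,\begin{bmatrix}\Psi-fg^T-gf^T & f & g\\ f^T & 0 & -1\\ g^T & -1 & 0\end{bmatrix}.
\]
The Schur complement of the constant $2\times2$ block is $\Psi$. Hence $\Psi'$ is congruent to
$\Psi\oplus\I_2$ by a product of elementary matrices and constant invertible matrices.
We have removed a term of maximal degree and created only terms of smaller degree. So repetition of this step ends
with an affine matrix. We may then add further identity blocks.

It remains to factor the elementary matrices $e_{ij}(p)$, where $p\in Q$. In size at least three, we have
$e_{ij}(p+q)=e_{ij}(p)e_{ij}(q)$, and $e_{ij}(pq)$ is the group commutator of $e_{il}(p)$ and $e_{lj}(q)$
for $l\neq i,j$. Thus $e_{ij}(p)$ is a product of affine elementary matrices.
\end{proof}

The point of the next result is the exact size of the affine matrix.

\begin{proposition}\label{prop:linearize}
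Let $G$ and $\Psi$ be symmetric $\delta\times\delta$ matrices over $Q$, with $G$ unimodular.
Let $N=\rho M$, where $\rho$ is even and large, and $M$ is odd and large in terms of $\rho$. Then there is
an affine symmetric matrix of size $N\delta$ whose cokernel is isomorphic to that of $\lambda^NG-\Psi$.
\end{proposition}

\begin{proof}
We define two symmetric matrices $J$ and $\Psi^+$ with $\delta\times\delta$ blocks, indexed by
$0,\ldots,\rho-1$. The matrix $J$ has identity blocks in the positions $(i,\rho-1-i)$.
The matrix $\Psi^+$ has the block $\Psi$ in position $(0,0)$, the block $G^{-1}$ in position $(\rho/2,\rho/2)$, and identity
blocks in the other positions $(i,\rho-i)$ with $1\leq i\leq\rho-1$. All remaining blocks are zero.

The cokernel of $\lambda^MJ-\Psi^+$ has blocks of generators $u_0,\ldots,u_{\rho-1}$. The block rows
$1,\ldots,\rho-1$ say that $u_l=\lambda^Mu_{l-1}$ for $l\neq\rho/2$, and that
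$u_{\rho/2}=\lambda^MGu_{\rho/2-1}$. After eliminating $u_1,\ldots,u_{\rho-1}$, block row $0$ becomes $(\lambda^NG-\Psi)u_0=0$. Thus
$\lambda^MJ-\Psi^+$ has the desired cokernel.

Now $\Psi^+$ is congruent over $\CC$ to $\Psi\oplus G^{-1}\oplus\I_{(\rho-2)\delta}$. For large $\rho$,
Lemma~\ref{lem:higman} gives $\Psi^+=E^T\Lambda E$ with $E=E_m\cdots E_1$, and no further rows are needed.
By inserting identity factors, we may assume $M=2m+1$. Our matrix is congruent to
\begin{equation}\label{eq:congruent}
\lambda^{2m+1}E^{-T}JE^{-1}-\Lambda .
\end{equation}
We compare this with the affine symmetric block tridiagonal matrix
\begin{equation}\label{eq:tridiagonal}
\begin{bmatrix}
-\Lambda & \lambda\I & & & & \\
\lambda\I & 0 & E_m & & & \\
 & E_m^T & 0 & \ddots & & \\
 & & \ddots & \ddots & \lambda\I & \\
 & & & \lambda\I & 0 & E_1\\
 & & & & E_1^T & \lambda J
\end{bmatrix}.
\end{equation}
Its superdiagonal is $\lambda\I,E_m,\lambda\I,E_{m-1},\ldots,\lambda\I,E_1$, so its size is
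$(2m+1)\rho\delta=N\delta$. For any $Z$, the matrix
$\bigl[\begin{smallmatrix}0&E_i\\E_i^T&Z\end{smallmatrix}\bigr]$ is unimodular, and the upper left block of its inverse is
$-E_i^{-T}ZE_i^{-1}$. Suppose that it forms the lower right corner. Taking its Schur complement preserves the cokernel and deletes two block rows and columns.
The last diagonal block becomes $\lambda^2E_i^{-T}ZE_i^{-1}$. We start with
$Z=\lambda J$ and do this for $i=1,\ldots,m$. This turns \eqref{eq:tridiagonal} into \eqref{eq:congruent}.
\end{proof}

\section{Symmetroids}
\label{sec3}

We now fix a projective variety $X$ of dimension $e$ and an ample line bundle $L$. We assume that $X$
has no isolated points. These will be added at the end of Section~\ref{sec5}. The letter $Y$
always denotes an irreducible component of $X$, and $k\geq1$ denotes its dimension.

\begin{lemma}\label{lem:coordinates}
There are an embedding $X\subset\PP^r$ by a power of $L$ and linear forms $z_0,\ldots,z_e$ with the following properties:
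\begin{itemize}
\item[\rm (i)] The open set $X^\circ=X\backslash\{z_0=0\}$ is dense and smooth, with trivial canonical bundle.
\item[\rm (ii)] On each $Y$, the forms $z_0,\ldots,z_k$ have no common zero, and $z_{k+1},\ldots,z_e$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
Start with any embedding by a power of $L$. Choose a smooth dense open set with trivial
canonical bundle. By prime avoidance, some form $z_0$ of positive degree vanishes on its complement
and on no component of $X$. Suppose we have forms $z_0,\ldots,z_{j-1}$ whose zero set $W$ satisfies
$\dim(Y\cap W)\leq k-j$ for all $Y$. Then $W$ misses all components of dimension less than $j$.
We can therefore choose a form $z_j$ of positive degree that vanishes on these, and on no irreducible component of
any $Y\cap W$. This continues the induction. Finally, replace the $z_j$ by powers of a common degree, and
apply the Veronese map of that degree.
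\end{proof}

We set $z_0=1$ and regard the other forms as functions on $X^\circ$. The coordinate ring of this
smooth affine variety is $R=\bigoplus_YR_Y$, where $R_Y$ is the coordinate ring of
$Y^\circ=Y\cap X^\circ$. It is filtered by the spaces $R_{\leq\ell}$ of restrictions of polynomials
of degree at most $\ell$. For an integer $N$ and a function $\varphi\in R$, we put
\begin{equation}\label{eq:sigma}
\theta=z_1,\qquad \sigma_1=z_1^N-\varphi,\qquad \sigma_j=z_j\quad\text{for }\,2\leq j\leq e .
\end{equation}
The function $\theta$ will be the eigenvalue, and the $\sigma_j$ will be the parameters.

\begin{proposition}\label{prop:model}
There exist $N\geq 3$ and $\varphi\in R_{\leq N-2}$ such that the following holds. Each $R_Y$ is a free module over
the polynomial ring $\CC[\sigma_1,\ldots,\sigma_k]$, with a basis $\xi=(\xi_1,\ldots,\xi_{n_Y})^T$ that satisfies
\begin{equation}\label{eq:model}
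\theta\,\xi\,=\,(K_0+\sigma_1K_1+\cdots+\sigma_kK_k)\,\xi
\end{equation}
for some complex symmetric matrices $K_j$ depending on $Y$. The characteristic polynomial
$f_Y(s,\lambda)=\det(\lambda\I-K_0-\sum_js_jK_j)$ is irreducible, and
$(\sigma_1,\ldots,\sigma_k,\theta)$ maps $Y^\circ$ birationally onto $\{f_Y=0\}$. Moreover, the polynomials
$f_Y(\zeta_1s_1,\ldots,\zeta_ks_k,\lambda)$ are distinct for distinct pairs $(Y,\zeta)$ with $\zeta\in(\CC^*)^k$.
\end{proposition}

\begin{proof}
Fix $Y$ and let $P=\CC[z_1,\ldots,z_k]$. By Lemma~\ref{lem:coordinates}, the ring $R_Y$ is finite over $P$.
It is flat over $P$ because $Y^\circ$ is smooth. By the Quillen--Suslin theorem \cite{Lam}, it has a
basis $y=(y_1,\ldots,y_\delta)^T$. The canonical module ${\rm Hom}_P(R_Y,P)$ is free of rank one over $R_Y$.
If $\varepsilon$ is a generator, then the symmetric matrix $G=\varepsilon(yy^T)$ is unimodular.

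Choose $\varphi_Y\in R_Y$ that generates the function field of $Y$ over $\CC(z_1,\ldots,z_k)$, and
write $\varphi_Y\,y=\Phi\,y$ with $\Phi$ a matrix over $P$. Then $\Phi G=\varepsilon(\varphi_Y\,yy^T)$ is symmetric.
After adding a polynomial of degree at most one in $z$ to $\varphi_Y$, we may assume
\begin{equation}\label{eq:trace}
\tfrac1\delta\,{\rm trace}\,\Phi\,=\,\gamma_Y+z_1+\cdots+z_k+(\text{terms of degree}\geq2),
\end{equation}
where the constants $\gamma_Y$ are distinct for distinct $Y$. Set $\varphi=\sum_Y\varphi_Y$.

We embed $P$ in $Q$ by $(z_1,z_2,\ldots,z_k)\mapsto(\lambda,s_2,\ldots,s_k)$. We apply
Proposition~\ref{prop:linearize} to $G$ and $\Psi=(s_1\I+\Phi)G$, using the same $\rho$ and $M$ for all $Y$.
We take $N=\rho M\geq3$ so large that $\varphi\in R_{\leq N-2}$, and that all entries of all matrices $\Phi$ have
degree less than $N/2$. The cokernel of $\lambda^NG-\Psi$ is isomorphic to
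$R_Y[s_1]/\langle\theta^N-\varphi_Y-s_1\rangle$. This is $R_Y$, with $s_j$ acting as $\sigma_j$ and $\lambda$
acting as $\theta$. Up to a constant, the determinant equals
\begin{equation}\label{eq:fY}
f_Y(s,\lambda)\,=\,\det\bigl((\lambda^N-s_1)\I_\delta-\Phi(\lambda,s_2,\ldots,s_k)\bigr).
\end{equation}
This polynomial is monic of degree $n_Y=N\delta$ in $\lambda$. That number is also the size of the affine symmetric matrix from
Proposition~\ref{prop:linearize}. Hence the coefficient of $\lambda$ in that matrix is invertible.
A constant congruence brings the matrix into the form $\lambda\I-K_0-\sum_js_jK_j$. Its cokernel is a free
$\CC[s]$-module on the standard generators. Their images in $R_Y$ form the basis $\xi$.

The polynomial \eqref{eq:fY} arises from the minimal polynomial of $\varphi_Y$ by an invertible change
of variables. So it is irreducible. Its zero set is the support of the $Q$-module $R_Y$, which is
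the image of $Y^\circ$. The map is birational because $\varphi=\theta^N-\sigma_1$.

For the last claim, expand \eqref{eq:fY} in powers of $\lambda^N-s_1$. For $i\geq2$, the summand with
$(\lambda^N-s_1)^{\delta-i}$ has degree less than $iN/2+N(\delta-i)\leq N(\delta-1)$ in $\lambda$.
Hence the coefficient of $\lambda^{N(\delta-1)}$ in $f_Y$ equals
$-\delta s_1-{\rm trace}\,\Phi(0,s_2,\ldots,s_k)$. By \eqref{eq:trace}, we can read off
$\delta$, $\gamma_Y$ and $\zeta$ from the polynomial $f_Y(\zeta_1s_1,\ldots,\zeta_ks_k,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetroid}]
Apply Proposition~\ref{prop:model} to a projective model $X=Y$ of the given variety. The irreducible polynomial $f_Y$ has total degree $n_Y$.
Its homogenization is therefore $\det(\lambda\I-s_0K_0-\cdots-s_eK_e)$. This defines a symmetroid that is birational to $X$.
\end{proof}

An \emph{Ulrich sheaf} on a hypersurface is a sheaf on it that is the cokernel of a square matrix of linear forms.
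Eisenbud and Schreyer \cite{ES} define Ulrich sheaves on all embedded varieties, and they ask whether these exist and how small their rank can be.
They exist on hypersurfaces, in general with large rank \cite{HUB}. Anghel \cite{Ang} and Lopez \cite{Lop} recently found
smooth embedded varieties that have none. Theorem~\ref{thm:symmetroid} shows that there is no birational obstruction, even in rank one.

\begin{corollary}
Every irreducible variety of positive dimension is birational to a hypersurface that carries an Ulrich sheaf of rank one, with a symmetric presentation.
\end{corollary}

\section{Power Substitutions}
\label{sec4}

We next replace the parameters $\sigma_j$ by large powers. Here is the simplest instance.

\begin{example}[$n=4,d=3$]\label{ex:quadric}
Start with the $1\times1$ matrix $\theta=\sigma_1+\sigma_2$ on the affine plane, and set $t_j=\sigma_j^2$. Then
$[\,1:\sigma_1:\sigma_2:\sigma_1\sigma_2\,]^T$ is an eigenvector, with eigenvalue $\theta$, of
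\[
\begin{bmatrix}0&1&1&0\\ t_1&0&0&1\\ t_2&0&0&1\\ 0&t_2&t_1&0\end{bmatrix}.
\]
This matrix is self-adjoint for the antidiagonal bilinear form. After homogenizing, its eigenvector variety is
the quadric $\PP^1\times\PP^1$. We obtain a compactification of the affine plane, but so far we cannot choose which one.
\end{example}

We keep the data of Proposition~\ref{prop:model}. For a positive integer $a$, to be chosen later, put
\[
D=aN,\qquad a_1=a,\qquad a_2=\cdots=a_e=D,\qquad \tau_j=\sigma_j^{a_j}.
\]
The function $\tau_j$ vanishes on all components of dimension less than $j$. Since $\varphi\in R_{\leq N-2}$, we have
\begin{equation}\label{eq:tau}
\tau_j-z_j^D\,\in\,R_{\leq D-2}\qquad\text{for }\,j=1,\ldots,e.
\end{equation}

The elements $\sigma^\beta\xi_i$ with $\beta\in\NN^k$ form a $\CC$-basis of $R_Y$. We call them
\emph{monomials}, and we call $\beta_1,\ldots,\beta_k$ their exponents. Let $U_Y$ be the span of the monomials with $\beta_j<a_j$ for all $j\leq k$, and
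set $U=\bigoplus_YU_Y\subset R$. The \emph{mirror image} of a monomial $\sigma^\beta\xi_i$ in $U_Y$ is obtained by replacing each $\beta_j$ with
$a_j-1-\beta_j$. We define a nondegenerate symmetric bilinear form on $U$ as follows. Two monomials pair to $1$ if they are
mirror images of each other, and to $0$ otherwise. Adjoints for this form are denoted by a star.

We identify $U_Y$ with $\CC^{a_1}\otimes\cdots\otimes\CC^{a_k}\otimes\CC^{n_Y}$. Let $C_j(t_j)$ be the
companion matrix on the $j$th factor. It maps $\sigma_j^i$ to $\sigma_j^{i+1}$ for $i<a_j-1$, and it maps
$\sigma_j^{a_j-1}$ to $t_j\cdot1$. This is self-adjoint for the antidiagonal form. The operators
$K_0+\sum_{j=1}^kC_j(t_j)\otimes K_j$ on the summands $U_Y$ define a self-adjoint operator on $U$, which we write as
\[
\Theta(t)\,=\,\Theta_0+t_1\Theta_1+\cdots+t_e\Theta_e .
\]
A monomial in $U_Y$ is \emph{inner} if $\beta_j\leq a_j-2$ for all $j\leq k$. By \eqref{eq:model}, every inner monomial $u$ satisfies
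\begin{equation}\label{eq:inner}
\Theta_0u=\theta u\qquad\text{and}\qquad\Theta_1u=\cdots=\Theta_eu=0 .
\end{equation}

For $t\in\CC^e$, let $Z_t\subset X^\circ$ be the union over all $Y$ of the finite sets
$\{p\in Y^\circ:\tau_j(p)=t_j\text{ for }j\leq k\}$. Note that $t_{k+1},\ldots,t_e$ impose no condition on $Y$.
We write $\ev_p:U\to\CC$ for evaluation at $p$. This linear form is nonzero because $U$ generates the unit ideal of $R$.

\begin{proposition}\label{prop:power}
The characteristic polynomial of $\Theta(t)$ is a product of distinct irreducible polynomials, one for each $Y$.
For general $t$, the eigenvalues of $\Theta(t)$ are distinct and nonzero, and its left eigenvectors are, up to scaling, the linear
forms $\ev_p$ with $p\in Z_t$.
\end{proposition}

\begin{proof}
Write $t_j=s_j^{a_j}$, and let $\Gamma$ be the group of all $\zeta\in(\CC^*)^k$ with $\zeta_j^{a_j}=1$ for all $j$.
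By diagonalizing the companion matrices, we see that the characteristic polynomial on $U_Y$ equals
\begin{equation}\label{eq:norm}
\prod_{\zeta\in\Gamma}f_Y(\zeta_1s_1,\ldots,\zeta_ks_k,\lambda).
\end{equation}
The factors are irreducible and distinct, by Proposition~\ref{prop:model}, and $\Gamma$ permutes them transitively.
Hence \eqref{eq:norm} is irreducible in $\CC[t,\lambda]$. Different components $Y$ give different polynomials.
None of them equals $\lambda$, since $\theta$ is nonconstant on each $Y^\circ$.

If $p\in Z_t$, then \eqref{eq:model} gives $\ev_p\circ\Theta(t)=\theta(p)\,\ev_p$. Every root of \eqref{eq:norm}
has the form $\theta(p)$ with $p\in Z_t$, because $Y^\circ$ maps onto $\{f_Y=0\}$. For general $t$ the roots are
simple, so there are no other left eigenvectors.
\end{proof}

\section{Prescribing the Boundary}
\label{sec5}

The eigenvectors in Proposition~\ref{prop:power} trace out the image of $X^\circ$ under the linear system $U$.
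This system usually has base points on the boundary $X\backslash X^\circ$, as for $X=\PP^2$ in
Example~\ref{ex:quadric}. We shall remove them by a change of basis that depends on $t$. The
following lemma gives changes of basis of high degree that keep $\Theta(t)$ affine and self-adjoint.

\begin{lemma}\label{lem:conjugate}
Let $S=t_1S_1+\cdots+t_eS_e$, with $S_j\in{\rm End}(U)$, be nilpotent. Suppose that
\begin{itemize}
\item[\rm (i)] $\Theta_jS=\Theta_jS^*=0$ for $j=1,\ldots,e$;
\item[\rm (ii)] $S^*S=SS^*=0$ and $S^*\Theta_0S=S\Theta_0S^*=0$;
\item[\rm (iii)] $S\Theta_0S=\Theta_0S^2$.
\end{itemize}
Then $g(t)=(1-S)^{-1}-S^*$ is orthogonal, and
\begin{equation}\label{eq:H}
g(t)^{-1}\Theta(t)\,g(t)\,=\,\Theta_0+\sum_{j=1}^et_j\bigl(\Theta_j+[\Theta_0,S_j-S_j^*]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $g=1+F-S^*$, where $F=S+S^2+\cdots$. We have $F-SF=S$. Together with (ii), this gives
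\[
g^*g\,=\,1+(F-S-SF)+(F-S-SF)^*\,=\,1 .
\]
Condition (i) and its adjoint imply $g^*\Theta_jg=\Theta_j$ for $j\geq1$. Using (ii) again, we find
\[
g^*\Theta_0g\,=\,\Theta_0+B+B^*,\qquad\text{where}\quad B=\Theta_0F-S\Theta_0F-S\Theta_0 .
\]
By (iii), we have $S\Theta_0F=\Theta_0SF$. Hence $B=[\Theta_0,S]$ and $B^*=-[\Theta_0,S^*]$.
\end{proof}

\begin{example}[$n=6,d=2$]
Let $\Theta(t)$ be the companion matrix of $\lambda^6-t$, on the basis $1,\sigma,\ldots,\sigma^5$. Its eigenvectors
lie on the rational normal quintic. Let $S$ map $\sigma^2$ to $t\cdot1$, and all other monomials to zero.
The transpose of the matrix \eqref{eq:H} and its eigenvector are
\[
\begin{bmatrix}
0&1&0&0&0&0\\ -t&0&1&0&0&0\\ 0&t&0&1&0&0\\ 0&0&0&0&1&0\\ 0&0&0&t&0&1\\ t&0&0&0&-t&0
\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}1\\ \lambda\\ \lambda^2+\lambda^6\\ \lambda^3\\ \lambda^4\\ \lambda^5-\lambda^9\end{bmatrix}.
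\]
The characteristic polynomial is unchanged, but the eigenvector curve now has degree $9$.
\end{example}

We return to $X\subset\PP^r$. Let $v_0,\ldots,v_r$ span $R_{\leq1}$, and set $c=e+2$. Our goal is to create new
coordinates with leading terms $\tau_j^cv_i$, of higher degree than all other coordinates. To this end,
we construct chains of length $c$ for the operator $S_j$.

Let $V_Y(m)\subset R_Y$ be the span of the monomials $\sigma^\beta\xi_i$ with $\beta_1+\cdots+\beta_k\leq m$. By
\eqref{eq:model}, we have $\theta V_Y(m)\subseteq V_Y(m+1)$. Choose $h$ such that $v_i|_Y\in V_Y(h)$ for
all $i$ and $Y$. Let $\pi\in R$ be the function that equals $(\sigma_1\cdots\sigma_k)^{h+c+1}$ on each $Y^\circ$.
The spaces $\pi^mV_Y(h+c)$, for $m=0,1,2,\ldots$, are spanned by pairwise disjoint sets of monomials. For $1\leq j\leq e$, put
\[
w_{j,0}=1\qquad\text{and}\qquad w_{j,l}=\pi^{jc+l}\quad\text{for }\,1\leq l\leq c-1 .
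\]
On one fixed component of dimension $e$, choose distinct monomials $q_{j,i}$ of the form
$\pi^m\xi_1$ with $m\geq(e+1)c$, for $1\leq j\leq e$ and $0\leq i\leq r$. We define $S_j$ on monomials by
\begin{equation}\label{eq:S}
\begin{aligned}
S_j(q_{j,i})&\,=\sum_{\dim Y\geq j}w_{j,c-1}\,v_i|_Y,\\
S_j(w_{j,l}\,u)&\,=\,w_{j,l-1}\,u\qquad\text{for }\,1\leq l\leq c-1,\,\ u\in V_Y(h+c-l),\,\ \dim Y\geq j .
\end{aligned}
\end{equation}
All other monomials are mapped to zero.

These definitions involve finitely many monomials, and they do not depend on $a$. Fix $\nu\geq h+c$ such that
all monomials on either side of \eqref{eq:S} have exponents at most $\nu$. Fix $\kappa$ such that $R_{\leq\kappa}$
contains these monomials, and all $\xi_i$ for all $Y$. We now choose
\begin{equation}\label{eq:a}
a\,>\,\max(2\nu+2,\kappa).
\end{equation}
Then the monomials in \eqref{eq:S} are inner monomials of $U$, so each $S_j$ is an operator on $U$.
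We have $S_jS_{j'}=0$ for $j\neq j'$, and $S_j^{c+1}=0$. Hence $S=\sum_jt_jS_j$ is nilpotent, and
\begin{equation}\label{eq:g}
g(t)\,=\,1+\sum_{j=1}^e\sum_{l=1}^ct_j^lS_j^l-\sum_{j=1}^et_jS_j^* .
\end{equation}
The operator $S_j^c$ maps $q_{j,i}$ to $\sum_{\dim Y\geq j}v_i|_Y$, and it kills all other monomials.

\begin{lemma}\label{lem:hypotheses}
The operator $S$ satisfies the hypotheses of Lemma~\ref{lem:conjugate}.
\end{lemma}

\begin{proof}
The image of $S_j$ involves only inner monomials with $\beta_1\leq\nu$. A monomial that is not killed by $S_j$
has all its exponents between $1$ and $\nu$. The image of $S_j^*$ lies in the span of the mirror images of such monomials.
These are inner, and they have $\beta_1\geq a-1-\nu$. Thus (i) follows from \eqref{eq:inner}.

On inner monomials, $\Theta_0$ raises $\beta_1$ by zero or one. Two monomials are orthogonal unless their first
exponents add up to $a-1$. By \eqref{eq:a}, we have $2\nu+1<a-1<2(a-1-\nu)$. So the image of $S$ is
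orthogonal to the images of $S$ and $\Theta_0S$, and the same holds for $S^*$. This proves (ii).

For (iii), we show that every $S_{j'}$ commutes with $\Theta_0$ on the image of $S_j$. That image lies in
the span of the elements $w_{j,l}\,u$ with $0\leq l\leq c-1$, $u\in V_Y(h+c-l-1)$ and $\dim Y\geq j$.
The operator $\Theta_0$ maps such an element to $w_{j,l}\,\theta u$, where $\theta u\in V_Y(h+c-l)$.
If $j'=j$ and $l\geq1$, then both $S_{j'}\Theta_0$ and $\Theta_0S_{j'}$ map it to $w_{j,l-1}\,\theta u$.
Otherwise, both map it to zero.
\end{proof}

We replace each variable $t_j$ in \eqref{eq:g} by the function $\tau_j$. This gives a linear map
\begin{equation}\label{eq:tilde}
U\to R,\qquad u\,\mapsto\,\widetilde u\,=\,u+\sum_{j=1}^e\sum_{l=1}^c\tau_j^l\,S_j^lu-\sum_{j=1}^e\tau_j\,S_j^*u .
\end{equation}
Set $\ell=cD+1$. Since $X$ is reduced and $X^\circ$ is dense, homogenization identifies $R_{\leq\ell}$ with a subspace of $H^0(X,\cO_X(\ell))$.
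Under this identification, elements of $R_{\leq\ell-2}$ are divisible by $z_0^2$.

\begin{proposition}\label{prop:embedding}
The image $\widetilde U$ of \eqref{eq:tilde} lies in $R_{\leq\ell}$. As a space of sections of $\cO_X(\ell)$, it
has no base points, and it defines a closed embedding of $X$.
\end{proposition}

\begin{proof}
We have $U\subseteq R_{\leq eD+\kappa}$ and $\tau_j\in R_{\leq D}$, and the image of $S_j$ lies in $R_{\leq\kappa}$.
Hence all summands in \eqref{eq:tilde}, except those with $l=c$, lie in $R_{\leq(e+1)D+\kappa}$. This space is contained in
$R_{\leq\ell-2}$ because $D>\kappa$. Next, $\tau_j^cS_j^cq_{j,i}=\tau_j^cv_i$, since $\tau_j$ vanishes on the components of
dimension less than $j$. It follows that $\widetilde U\subseteq R_{\leq\ell}$. Using \eqref{eq:tau}, we also obtain
\begin{equation}\label{eq:top}
\widetilde q_{j,i}\,\equiv\,z_j^{\ell-1}v_i\pmod{R_{\leq\ell-2}} .
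\end{equation}
Each $v_i$ lies in $\bigoplus_YV_Y(h)$. So it is killed by all $S_j$, and it is orthogonal to their images. Hence
$\widetilde v_i=v_i$. Thus the linear system $\widetilde U$ contains $z_0^{\ell-1}v$ for every linear form $v$.

These last sections generate $\cO_X(\ell)$ on $X^\circ$. The sections \eqref{eq:top} generate it along the boundary,
where $z_1,\ldots,z_e$ have no common zero. So there are no base points. It remains to show that
$\widetilde U\to H^0(W,\cO_W(\ell))$ is surjective for each subscheme $W\subset X$ of length two. We use that
the linear forms span $H^0(W,\cO_W(1))$.

If $W\subset X^\circ$, then the sections $z_0^{\ell-1}v$ suffice. If $W$ is supported on the boundary, then $z_0^2$ vanishes
on $W$. In that case $\widetilde q_{j,i}$ restricts to $z_j^{\ell-1}v_i$. These restrictions span, because the
$z_j^{\ell-1}$ generate $\cO_W(\ell-1)$. Finally, let $W$ consist of a point of $X^\circ$ and a point of the boundary.
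The section $z_0^\ell$ vanishes only at the second point, and some section \eqref{eq:top} is nonzero there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $X$ has no isolated points. Let $\cH$ be the span of
\[
H_0=\Theta_0\qquad\text{and}\qquad H_j=\Theta_j+[\Theta_0,S_j-S_j^*]\quad\text{for }\,j=1,\ldots,e .
\]
These operators are self-adjoint. They become symmetric matrices in an orthonormal basis $u_1,\ldots,u_n$ of $U$.
Up to scaling, the general element of $\cH$ is $H_0+\sum_jt_jH_j$. This equals $g(t)^{-1}\Theta(t)g(t)$, by
Lemmas~\ref{lem:conjugate} and~\ref{lem:hypotheses}. Its characteristic polynomial has total degree $n$, so $\chi_\cH$ is the homogenization of that polynomial.
Hence Proposition~\ref{prop:power} gives (a). It also shows that, for general $t$, the left eigenvectors are the linear forms
$\ev_p\circ g(t)$ with $p\in Z_t$. By symmetry, their coordinate vectors are the right eigenvectors.

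Let $p\in Z_t\cap Y^\circ$. For $j\leq k$ we have $t_j=\tau_j(p)$. For $j>k$, the images of $S_j$ and $S_j^*$
consist of functions that vanish on $Y^\circ$, because \eqref{eq:S} involves only components of dimension at least $j$.
Comparing \eqref{eq:g} and \eqref{eq:tilde}, we conclude that $\ev_p(g(t)u)=\widetilde u(p)$ for all $u\in U$.
The eigenvector attached to $p$ is therefore
\[
x(p)\,=\,[\,\widetilde u_1(p):\widetilde u_2(p):\cdots:\widetilde u_n(p)\,]^T .
\]
When $t$ ranges over any dense open subset of $\CC^e$, the sets $Z_t$ cover a dense subset of $X$.
By Proposition~\ref{prop:embedding}, the map $p\mapsto x(p)$ extends to a closed embedding $X\to\PP^{n-1}$.
Its image is thus $\cE(\cH)$, and (c) holds. Since $\chi_\cH$ is squarefree, we have $\dim\cE(\cH)\leq\dim\cH-1$.
So $H_0,\ldots,H_e$ are linearly independent, and this is (b).

In general, $X$ is the disjoint union of finitely many points and a possibly empty variety without isolated points.
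For each point, we add a $1\times1$ diagonal block $\gamma t_0$ to the matrix $t_0H_0+\cdots+t_eH_e$, with its own general constant $\gamma$.
This adds one linear factor to $\chi_\cH$ and one isolated point to $\cE(\cH)$.
\end{proof}

\section{Embedded Varieties}
\label{sec6}

By Theorem~\ref{thm:main}, nothing restricts the singularities, the topology or the Hodge structures of eigenvector varieties,
beyond what holds for all projective varieties. Their embeddings, on the other hand, are restricted.
We write $p_g(V)$ for the geometric genus of a desingularization of $V$. In the next result, $\cH$ need not be symmetric, and $\chi_\cH$ need not be squarefree.

\begin{proposition}\label{prop:genus}
Let $V$ be an irreducible component of an eigenvector variety $\cE(\cH)$. If $V$ has dimension $e\geq1$ and
spans a linear space of dimension $r$, then
\[
p_g(V)\,\leq\,\binom{r}{e+1}.
\]
This bound is attained for all $r>e$.
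\end{proposition}

\begin{proof}
By \cite[Propositions 3.4 and 3.5]{DSS}, the variety $V$ is swept out by the eigenspaces over one irreducible component
$\Sigma$ of $\{\chi_\cH=0\}\subset\PP^d$. Let $m$ be the degree of $\Sigma$. A general matrix in $\cH$ has $m$ distinct
eigenvalues on $\Sigma$. Eigenvectors for these are linearly independent, and they lie in $V$. Hence $m\leq r+1$.

If the general eigenspace over $\Sigma$ has dimension at least two, then $V$ is covered by lines, and $p_g(V)=0$. Otherwise, we have a
dominant rational map $\Sigma\dashrightarrow V$. Its restriction to a general linear section $\Sigma'$ of dimension $e$ is still dominant.
This section is an irreducible hypersurface of degree $m$ in $\PP^{e+1}$. Pulling back $e$-forms gives
$p_g(V)\leq p_g(\Sigma')\leq\binom{m-1}{e+1}\leq\binom{r}{e+1}$.

Now let $\cH$ be generic with $d=e+1$ and $n=r+1$. By \cite[Section 2]{DSS}, both $\cE(\cH)$ and $\Sigma$ are birational to a
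smooth complete intersection of $n$ divisors of type $(1,1)$ in $\PP^{e+1}\times\PP^{n-1}$. Its canonical bundle is $\cO(n-e-2,0)$.
The forms of degree $n-e-2$ on $\PP^{e+1}$ give $\binom{r}{e+1}$ independent sections.
\end{proof}

A smooth hypersurface of degree $m$ in $\PP^r$ has $p_g=\binom{m-1}{r}$. We deduce:

\begin{corollary}
Let $r\geq2$. A smooth hypersurface of degree at least $r+2$ in $\PP^r$ is not a component of
any eigenvector variety, under any linear embedding $\PP^r\subseteq\PP^{n-1}$.
\end{corollary}

Several questions remain open. Our matrices are very large, and we made no attempt to minimize $n$.
The smallest $n$ is an invariant of $X$, for which Proposition~\ref{prop:genus} gives a first lower bound.
We do not know whether $X$ can always be embedded as an eigenvector variety by a complete linear system.
Finally, our construction relies on isotropic vectors, so it does not produce real symmetric matrices.
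Their eigenvector varieties have a Zariski dense set of real points, and it would be interesting to classify them.

\end{document}
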